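# Periodic orbits near a bifurcating slow manifold: a shorter proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Kristiansen's theorem on periodic orbits of $1\frac12$-degree-of-freedom Hamiltonian systems in which a slow phase unfolds a pitchfork bifurcation. A single normal form is matched to the Painlevé layer at a logarithmic distance, where Gronwall's inequality suffices. This gives the $\ln^2\epsilon^{-1}$ unstable orbits, the parameter intervals with stable orbits, and a bound $O(\ln^{2/3}\epsilon^{-1})$ on the number of stable orbits for every small $\epsilon$. The last part of the theorem asserts stable orbits at distance $O(\epsilon^{1/3}\ln^{1/2}\ln\epsilon^{-1})$. We prove it for every small $\epsilon$ under an explicit inequality on the system, and in general only for all but a vanishing proportion of $\epsilon$. The inequality controls a term omitted in the original argument.

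## 1. Introduction

A basic example of the systems treated here is
$$\dot x=y,\qquad \dot y=x\sin u-2x^3,\qquad \dot u=\epsilon,\tag{1}$$
with $u\in\mathbb R/2\pi\mathbb Z$ and $0<\epsilon\ll1$. For frozen $u$, the origin is a centre if $\sin u<0$, and a saddle between two centres if $\sin u>0$. The centres form a normally elliptic slow manifold $S$ with two pitchfork points. We look for periodic orbits that follow $S$ through both.

Gelfreich and Lerman [3] describe such orbits when there is no bifurcation. For separatrix crossings far from a bifurcation, Neishtadt and coauthors [10, 11] found of order $\epsilon^{-1}$ stable orbits. Near a pitchfork the motion is governed by the second Painlevé equation [9, 14], whose connection formulas are due to Its and Kapaev [5]. Kristiansen [7] combined these formulas with averaging to reach the theorem considered here. We know of no other proof.

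From [7] we keep the connection formulas, the reversible splitting of the return map, and the ideas of seeking stable orbits at the crossing phase $\pi/2$ and at large action. No result of [7] is used. The simplifications are these:

- One normal form serves on both sides of the bifurcation, and also for the Painlevé equation. None of its coefficients has to be computed to build the return map. The grading is that of the semiclassical Birkhoff normal form [1]. Normal forms and rotating frames in a blowup chart also appear in [8].
- The Painlevé layer is kept so short that the crudest Gronwall bound is enough. The second blowup parameter of [7] and its estimates for the linearized Painlevé flow disappear.
- Orbits are found by the intermediate value theorem, and stable ones are counted by Jarník's convexity argument [6].

**Problem formulation.** Let
$$H=\tfrac12y^2\big(1+M(x^2,y^2,u)\big)-\tfrac12f(u)x^2+\tfrac12x^4\big(1+V(x^2,u)\big),$$
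$$\dot x=H_y,\qquad \dot y=-H_x,\qquad \dot u=\epsilon.\tag{2}$$
Here $M,f,V$ are smooth and $2\pi$-periodic in $u$, with $M(0,0,0)=V(0,0)=f(0)=0$ and $f'(0)=1$. The hypotheses are those of [7]:

- (A1) $f(\tau)=0$ for some $\tau\in(0,2\pi)$.
- (A2) $f>0$ on $(0,\tau)$ and $f<0$ on $(\tau,2\pi)$.
- (A3) $H(x,y,\tau-u)=H(x,y,u)$.
- (A4) $1+M>0$.
- (A5) The equilibria $(\pm\kappa(u),0)$ born at $u=0$, with $\kappa^2=u/2+O(u^2)$ smooth, continue over $(0,\tau)$ with $\kappa>0$ and $H_{xx}>0$.

The system has the symmetry $\mathcal R(x,y,u)=(-x,-y,u)$ and the reversor $\mathcal T(x,y,u)=(x,-y,\tau-u)$. Put $\bar x=\kappa$ on $(0,\tau)$ and $\bar x=0$ elsewhere, so that $S=\{|x|=\bar x(u),\,y=0\}$. As in [7], the distance of an orbit from $S$ is
$$d=\sup\big(\big||x|-\bar x(u)\big|+|y|\big).$$

Let $u_-=\tau/2-\pi$ and $u_+=\tau/2$. Write the frequency of the frozen oscillations of action $I$ about $(\bar x(u),0)$ as $\omega_0(u)+\omega_1(u)I+O(I^2)$, and set
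$$\Delta=\frac{\ln2}{2}-\lim_{\delta\to0^+}\Big(\int_{u_-}^{-\delta}\omega_1\,du+\frac12\int_\delta^{u_+}\omega_1\,du\Big).\tag{3}$$
The limit exists by Lemma 3 below. If $M=V=0$, scaling gives $\omega_1=3/(2|f|)$ for $u<0$ and $\omega_1=-3/f$ for $u>0$. So $\Delta$ can be any real number, and $\Delta=\frac12\ln2$ for (1).

## 2. Main result

Put $L=\ln\epsilon^{-1}$. All orbits below are long, with period $2\pi/\epsilon$ or $4\pi/\epsilon$. Multipliers are taken per revolution of $u$, modulo $\mathcal R$. As in [7], *stable* means elliptic.

**Main result.** *Assume (A1)–(A5). There are constants $\epsilon_0,c_1,c_2,c_3>0$ such that the following holds for $\epsilon,\epsilon_1\le\epsilon_0$.*

*$1^\circ$ There are of order $L^2$ unstable $\mathcal T$-symmetric orbits of period $2\pi/\epsilon$. There are also of order $L^2$ of period $4\pi/\epsilon$, symmetric under both $\mathcal R$ and $\mathcal T$. They have $d=O(\epsilon^{1/3})$, and their multipliers have modulus of order $L^{\pm2}$.*

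*$2^\circ$ Among all orbits of this type (Section 4.2), symmetric or not, only $O(L^{2/3})$ are stable.*

*$3^\circ$ The interval $I_1=[\epsilon_1-c_1\epsilon_1^2,\epsilon_1+c_1\epsilon_1^2]$ contains $\lfloor c_2^{-1}\ln\epsilon_1^{-1}\rfloor$ closed intervals of length at least $c_3^{-1}\epsilon_1^2/\ln\epsilon_1^{-1}$. Each carries its own stable orbit with $d=O(\epsilon^{1/3})$.*

*$4^\circ$ There is a stable $\mathcal R$- and $\mathcal T$-symmetric orbit:*

- *(a) with $d=O(\epsilon^{1/3}\ln^{1/2}L)$, for every $\epsilon$, if $|\Delta|<3/2$;*
- *(b) with the same bound, for any $\Delta$ and all $\epsilon\in I_1$ outside a set of relative measure $O(1/\ln\ln\epsilon_1^{-1})$;*
- *(c) with $d=O(\epsilon^{1/3}L^\delta)$, for any $\Delta$, any $\delta>0$ and every $\epsilon\le\epsilon_0(\delta)$. This orbit stays within Euclidean distance $o(\epsilon^{1/3})$ of the set $S$.*

**Remark 1.** Parts $1^\circ$ and $3^\circ$ are as in [7], where the intervals may also overlap. Part $2^\circ$ is stronger, since [7] obtains $o(L)$ only in typical cases.

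Part $4^\circ$ is stated in [7] for every system and every small $\epsilon$. If closeness means Euclidean distance to $S$ in $(x,y,u)$-space, (c) proves that statement. **For the finer distance $d$ used in [7], we fall short when $|\Delta|\ge3/2$:** there we have only (b) and (c).

The argument of [7] does not settle that case either. It covers a circle by consecutive stability windows with length of order $1/L$. Their offset is computed up to an error $O(1/L)$, which is then dropped. By Section 5.5 the dropped term is $\pi\Delta/L$ to leading order, and it can be any multiple of the window length.

**Outline.** Section 3 constructs the normal form and crosses the bifurcation. Section 4 derives the return map, and Section 5 finds its fix points.

**Notation.** Implied constants are independent of $\epsilon$, and $a\asymp b$ means that $a/b$ lies between two positive constants. The integers $k$ and $N$ are arbitrary but fixed.

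## 3. Blowup

Under the scaling $x=\epsilon^{1/3}\breve x$, $y=\epsilon^{2/3}\breve y$, $u=\epsilon^{2/3}\breve u$, system (2) reduces at $\epsilon=0$ to the Painlevé equation
$$\breve x''=\breve u\breve x-2\breve x^3,\qquad \breve y=\breve x'.\tag{4}$$

### 3.1. Blowup on the two sides of the bifurcation

We treat the sides $[u_-,0)$ and $(0,u_+]$ together, labelled $-$ and $+$. Put
$$u=\pm v,\qquad v_\pm=|u_\pm|,\qquad s=\epsilon^{-2/3}v,\qquad s_\pm=\epsilon^{-2/3}v_\pm,\qquad h=s^{-3/2}.$$
Write $\bar x=v^{1/2}c(v)$, where $c$ is smooth on $[0,v_\pm]$, and substitute
$$x=v^{1/2}(c+m\xi),\qquad \pm y=v\eta/m .$$

Since $H$ depends on $x^2,y^2$ and $f(0)=0$, the function $\mathcal H_0=v^{-2}\big(H(x,y,u)-H(\bar x,0,u)\big)$ is smooth in $(\xi,\eta,v)$ up to $v=0$. By (A2), (A4) and (A5), it has a nondegenerate minimum at the origin with diagonal Hessian. Choose the smooth function $m(v)>0$ so that its quadratic part is $\frac12\omega(v)(\xi^2+\eta^2)$. At $v=0$, the pair $(\omega,m)$ equals $(1,1)$ on side $-$ and $(\sqrt2,2^{-1/4})$ on side $+$.

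The equations become
$$s\frac{d\xi}{ds}=h^{-1}\mathcal H_\eta-\tfrac34\xi,\qquad s\frac{d\eta}{ds}=-h^{-1}\mathcal H_\xi-\tfrac34\eta,$$
$$\mathcal H=\mathcal H_0-h\,\frac{c/2+vc'}{m}\,\eta+h\Big(\frac14-\frac{vm'}{m}\Big)\xi\eta .$$
Set $\zeta=\xi-i\eta=h^{1/2}a$. This removes the terms with $\frac34$. In the time $\ln s$, the canonical pair $(\operatorname{Re}a,-\operatorname{Im}a)$ has Hamiltonian $h^{-2}\mathcal H(h^{1/2}a,h,v)$, and
$$\breve x=s^{1/2}c+s^{-1/4}m\operatorname{Re}a,\qquad \pm\breve y=-s^{1/4}m^{-1}\operatorname{Im}a.\tag{5}$$
These formulas also make sense for $\epsilon=0$. Then $v\equiv0$, $s_\pm=\infty$, and the system is (4).

The function $\beta(v)=v\,\omega_1(\pm v)$ is the first Birkhoff coefficient of $\mathcal H_0$, so it is smooth up to $v=0$. Define
$$e_\pm=\int_0^{v_\pm}v^{1/2}\omega\,dv>0,\qquad \ell_\pm=\beta(0)\ln v_\pm+\int_0^{v_\pm}\frac{\beta(v)-\beta(0)}{v}\,dv .$$

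**Lemma 1.** *There is $s_0$ such that, for small $\epsilon\ge0$ and $s_0\le s\le s_\pm$, each side has a coordinate $A\in\mathbb C$, $|A|^2\le2s$, with the following properties.*

*(i) We have $a=b+O\big(s^{-3/4}(1+|b|^2)\big)$, where $b=Ae^{i\Theta(|A|^2/2,\,s)}$. The same bound holds for $k$ derivatives of the error in $b$. For some constant $\gamma_0$,*
$$\Theta(J,s)=\tfrac23\omega(0)s^{3/2}+(\beta(0)J+\gamma_0)\ln s+o(1)\qquad(\epsilon=0,\ s\to\infty,\ J\text{ bounded}),$$
$$\Theta(J,s_\pm)=e_\pm/\epsilon+\tfrac23(\beta(0)J+\gamma_0)L+\ell_\pm J+\mathrm{const}\qquad(\epsilon>0).$$

*(ii) For $s\le s'\le s_\pm$, the flow maps $A(s)\mapsto A(s')$ and $A(s')\mapsto A(s)$ are defined on $|A|^2\le s$ and equal $\mathrm{id}+O(s^{-N})$ in $C^k$. If $\epsilon=0$, this includes $s'=\infty$.*

*(iii) The chart $A\mapsto(\breve x,\breve y)$ and its inverse have $C^k$ norm $O(s^C)$ for some $C$. They differ from those for $\epsilon=0$ by $O(\epsilon^{2/3}s^C)$ in $C^k$.*

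*Proof.* Give $\zeta$ weight 1 and $h$ weight 2. Then $\mathcal H$ is $\frac12\omega|\zeta|^2$ plus terms of weight at least 3.

Let $W$ be a real polynomial in $(\xi,\eta,h)$, homogeneous of weight $j\ge3$, with coefficients smooth in $v$. Let $\varphi^t$ be its Hamiltonian flow in $\zeta$. In the $a$-plane this is the flow of $h^{-1}W$. At fixed $a$,
$$s\,\partial_s(h^{-1}W)=h^{-1}W_1,\qquad W_1=v\,\partial_vW-\tfrac34(j-2)W.$$
The time-dependent canonical substitution $\varphi^1$ therefore replaces $\mathcal H$ by
$$\mathcal H\circ\varphi^1-h\int_0^1W_1\circ\varphi^t\,dt .$$
The last term has weight at least $j+2$. So terms of weight below $j$ are unchanged, and those of weight $j$ change by $\frac12\omega\{|\zeta|^2,W\}$. As in Birkhoff's normal form, $W$ can be chosen to remove every monomial of weight $j$ with unequal powers of $\zeta$ and $\bar\zeta$.

Do this for $j=3,\dots,n-1$, and call the new $a$-variable $b$. The total change in $\zeta$ is smooth and has weight at least 2, which gives the first claim of (i). The new $\mathcal H$ is a polynomial in $|\zeta|^2$ and $h$, plus a smooth remainder of weight at least $n$.

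The polynomial part generates $s\,db/ds=i\Omega b$. With $J=|b|^2/2$,
$$\Omega=h^{-1}\omega(v)+\Omega_0(J,v)+\sum_{j\ge1}h^j\Omega_j(J,v).$$
The sum is finite, and $\Omega_j$ is a polynomial in $J$ of degree at most $j+1$. Setting $h=0$ in the construction shows that $\Omega_0=\beta(v)J+\gamma(v)$ for some smooth $\gamma$. Put $\gamma_0=\gamma(0)$, and define
$$\Theta=\int_0^s t^{1/2}\omega\,dt+\Omega_0(J,0)\ln s+\int_0^s\big(\Omega_0-\Omega_0(J,0)\big)\frac{dt}t-\int_s^{s_\pm}\sum_{j\ge1}t^{-3j/2}\Omega_j\frac{dt}t,$$
with $v=\epsilon^{2/3}t$ under the integrals. Then $s\,\partial_s\Theta=\Omega$, and both formulas in (i) follow.

Every coefficient differs from its value at $v=0$ by $O(v)$, and $\int_s^\infty t^{-3/2}dt$ converges. Hence $\Theta$ and its $J$-derivatives differ from those for $\epsilon=0$ by $O(\epsilon^{2/3}s^C)$. Also $\partial_J^l\Theta=O(\ln s)$ for $l\ge1$ and $J\le s$. With (5), this proves (iii).

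The variable $A=be^{-i\Theta}$ is moved only by the remainder. On $|b|^2\le2s$ we have $|\zeta|^2+h=O(s^{-1/2})$. The remainder in the Hamiltonian for $b$ is therefore $O(s^{3-n/4})$, together with its first $k+1$ derivatives. Passing to $A$ costs a power of $s$ that depends only on $k$. For large $n$ we get $dA/ds=O(s^{-N-1})$ in $C^k$, and integration gives (ii). ∎

### 3.2. Passage through the bifurcation

Put $s_*=L^{1/2}$.

**Lemma 2.** *Let $1\le s_1\le s_*$, and consider solutions with $\breve x=O(s_1^{1/2})$, $\breve y=O(s_1)$ at $\breve u=-s_1$. These bounds persist for $|\breve u|\le s_1$. The flow map from $-s_1$ to $s_1$ has $C^k$ norm at most $\epsilon^{-o(1)}$, and differs from that of (4) by $O(\epsilon^{1/2})$ in $C^k$.*

*Proof.* Along (4), the quantity $\breve y^2-\breve u\breve x^2+\breve x^4$ has derivative $-\breve x^2\le0$. Thus $\breve y^2+\breve x^4\le O(s_1^2)+s_1\breve x^2$, which gives the bounds for (4).

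Use the variables $\breve x/s_1^{1/2}$, $\breve y/s_1$ and the time $s_1^{1/2}\breve u$. On bounded sets, the vector field of (4) then has bounded derivatives, and that of (2) differs from it by $O(\epsilon^{2/3}s_1)$ in $C^k$. The time interval has length at most $2L^{3/4}$. Gronwall's inequality, applied to the equations and their variational equations, loses only a factor $\exp O(L^{3/4})=\epsilon^{-o(1)}$. ∎

### 3.3. Asymptotics of the second Painlevé equation

We use the same external theorem as [7], with the signs of [12, §32.11(iii)]; see also [4].

**Theorem (Its–Kapaev [5]).** *For each nonzero real solution of (4) there are $z>0$ and $\chi\in\mathbb R$ such that, as $s\to\infty$,*
$$\breve x(-s)=\sqrt{2z}\,s^{-1/4}\Big(\sin\big(\tfrac23s^{3/2}+\tfrac32z\ln s-\chi\big)+o(1)\Big).$$
*Put*
$$\lambda=\chi+3z\ln2-\tfrac\pi4-\arg\Gamma(iz),\qquad p=(e^{2\pi z}-1)^{1/2}e^{i\lambda}.$$
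*If $\sin\lambda\ne0$ and $1+p^2\ne0$, then, with $\varsigma=-\operatorname{sign}\sin\lambda$,*
$$\varsigma\,\breve x(s)=\sqrt{s/2}+\sqrt{2R}\,(2s)^{-1/4}\Big(\cos\big(\tfrac{2\sqrt2}3s^{3/2}-3R\ln s+\theta\big)+o(1)\Big),$$
$$R=\frac1{2\pi}\ln\frac{1+|p|^2}{2|\operatorname{Im}p|},\qquad \theta=\arg(1+p^2)+\arg\Gamma(2iR)-7R\ln2-\tfrac{3\pi}4 .$$

On side $+$ we always apply $\mathcal R$ first if $\varsigma=-1$.

**Lemma 3.** *We have $\gamma_0=0$ on both sides, $\beta(0)=\frac32$ on side $-$, and $\beta(0)=-3$ on side $+$. For $\epsilon=0$, the map $A_-(\infty)\mapsto A_+(\infty)$ is*
$$\mathcal C:\ \sqrt{2z}\,e^{-i(\chi+\pi/2)}\longmapsto\sqrt{2R}\,e^{i\theta}.$$

*Proof.* By Lemma 1(ii), every value of $A_-(\infty)$ is attained. Insert Lemma 1(i) in (5) and compare with the first expansion. The logarithmic terms give $\beta(0)z+\gamma_0=\frac32z$ for all $z$. The remaining terms identify $A_-(\infty)$.

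On side $+$, let $g=\varsigma\breve x-\sqrt{s/2}=O(s^{-1/4})$. Equation (4) gives $g''=O(s^{3/4})$. Taylor's formula on intervals of length $s^{-1/2}$ then gives $g'=O(s^{1/4})$. So $a$ is bounded and Lemma 1 applies. The same comparison gives $\beta(0)R+\gamma_0=-3R$ for an interval of values of $R$, and identifies $A_+(\infty)$. ∎

In particular, (3) reads $\Delta=\frac12\ln2-\ell_--\frac12\ell_+$.

## 4. The return map

### 4.1. The half-period map

Let $G$ be the flow map from $u_-$ to $u_+$. Write $a=\sqrt{2z}\,e^{-iw}$ at $u_-$, and $a=\sqrt{2\rho}\,e^{i\phi}$ at $u_+$. By (5), $G:(z,w)\mapsto(\rho,\phi)$ has determinant 1. The reflection $E(x,y)=(x,-y)$ reverses $w$ and $\phi$. The symmetry $\mathcal R$ shifts $w$ by $\pi$ and leaves $(\rho,\phi)$ unchanged.

Define
$$\begin{aligned}\Phi(z)&=e_-/\epsilon+(L+\ell_-+3\ln2)z-\arg\Gamma(iz)+\mathrm{const},\\ \Psi(\rho)&=-e_+/\epsilon+(2L-\ell_++7\ln2)\rho-\arg\Gamma(2i\rho)+\mathrm{const}.\end{aligned}\tag{6}$$
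The two constants are independent of $\epsilon$ and are fixed in the proof below. From now on $\lambda=w+\Phi(z)$ and $\vartheta(z,\lambda)=\arg(1+p^2)$. Note that
$$R=r(z)-\frac{\ln|\sin\lambda|}{2\pi},\qquad r(z)=\frac z2-z_*-\frac{\ln(1-e^{-2\pi z})}{4\pi},\qquad z_*=\frac{\ln2}{2\pi}.$$
We have $r'=\frac12-\frac12(e^{2\pi z}-1)^{-1}$ and $r''>0$, and $r$ attains its minimum $0$ at $z_*$.

Fix any $c_0\in(0,\frac12]$, and let
$$\mathcal D=\{c_0\le z\le L^{1/3},\ |z-z_*|\ge c_0,\ |\sin\lambda|\ge c_0\}.$$
On $\mathcal D$ we have $R\asymp1+z$, and the derivatives of $R$ and $\vartheta$ in $(z,\lambda)$ are bounded. Moreover $\Phi'(z)=L+O(\ln(2+z))$ and $\Psi'(R)=2L+O(\ln(2+z))$, and their higher derivatives are bounded.

**Proposition 4.** *On $\mathcal D$, with errors measured in $C^k$,*
$$\rho=R(z,\lambda)+O(L^{-N}),\qquad \phi=\vartheta(z,\lambda)-\Psi\big(R(z,\lambda)\big)+O(L^{-N}).\tag{7}$$
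*On $[u_-,u_+]$ the corresponding solution has $d=O\big(\epsilon^{1/3}(1+z)^{1/2}\big)$.*

*Proof.* The actions involved are $O(L^{1/3})=o(s_*)$, so Lemma 1 applies for $s\ge s_*$. Let $\mathcal M_\epsilon$ be the map $A_-(s_*)\mapsto A_+(s_*)$. Three comparisons hold in $C^k$:

- By Lemmas 1(ii) and 3, $\mathcal M_0$ is $\mathcal C$ composed on both sides with maps $\mathrm{id}+O(s_*^{-N})$.
- By Lemmas 1(iii) and 2, used with $k+1$ derivatives, $\mathcal M_\epsilon=\mathcal M_0+O(\epsilon^{1/3})$.
- By Lemma 1(ii), the map $A_-(s_-)\mapsto A_+(s_+)$ is $\mathcal M_\epsilon$ composed on both sides with maps $\mathrm{id}+O(s_*^{-N})$.

The $C^{k+1}$ norm of the explicit map $\mathcal C$ is at most a power of $L$ depending only on $k$. As $N$ is arbitrary, $A_-(s_-)\mapsto A_+(s_+)$ equals $\mathcal C+O(L^{-N})$ for any prescribed $N$.

At the two ends, $a-b=O(\epsilon^{1/2}L)$. Up to errors $O(L^{-N})$, Lemma 1(i) therefore gives
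$$\chi=w+\Theta_-(z,s_-)-\tfrac\pi2,\qquad \rho=R,\qquad \phi=\theta+\Theta_+(R,s_+).$$
With the coefficients from Lemma 3, these are (6) and (7).

For the distance, take $s_1=C(1+z)\le s_*$ with $C$ large. For $s\ge s_1$, Lemma 1 gives $|a|^2=O(1+z)$ on both sides, and (5) gives the bound. For $s\le s_1$ it follows from Lemma 2. ∎

### 4.2. Fix point equation

By (A3), the return map on the section $u=u_-$ is $P=EG^{-1}EG$. We solve $P(q)=\pm q$. The sign $+$ gives period $2\pi/\epsilon$, and the sign $-$ gives an $\mathcal R$-symmetric orbit of period $4\pi/\epsilon$.

Let a tilde denote evaluation at $Eq=(z,-w)$. The equation is $EG(q)=\pm G(Eq)$, that is,
$$\rho=\tilde\rho,\qquad \phi+\tilde\phi\in2\pi\mathbb Z.\tag{8}$$
The orbits *of type $1^\circ$* are the solutions with $q,Eq\in\mathcal D$ and $z\le c_0^{-1}$. This is the range studied in [7]. The second half of an orbit mirrors the half-orbit from $\pm Eq$, so the distance bound of Proposition 4 holds along the whole orbit.

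Since $\det\partial G=1$, the trace of the linearized return map, taken modulo $\mathcal R$, is
$$T=\rho_z\tilde\phi_w+\tilde\rho_z\phi_w+\rho_w\tilde\phi_z+\tilde\rho_w\phi_z.\tag{9}$$
The orbit is stable if $|T|<2$ and unstable if $|T|>2$.

If $w\in\frac\pi2\mathbb Z$ and $\phi\in\pi\mathbb Z$, then (8) holds and the orbit is $\mathcal T$-symmetric. Here $w=0$ gives $P(q)=q$, and $w=\pi/2$ gives $P(q)=-q$. For these orbits,
$$T=2+4\rho_w\phi_z.\tag{10}$$

## 5. Solving the fix point equation: proof of the main result

Put $B=R_\lambda=-\cot\lambda/(2\pi)$. Differentiating (7) gives, up to $O(L^{-N})$,
$$\rho_w=B,\qquad \rho_z=r'+\Phi'B,\qquad \phi_w=\vartheta_\lambda-\Psi'B,\qquad \phi_z=\vartheta_z-\Psi'r'+\Phi'\phi_w.\tag{11}$$

### 5.1. Unstable solutions: part $1^\circ$

Fix $w=0$ or $w=\pi/2$, and let $z$ run through $[1,2]$. The condition $\lambda\in[\pi/4,\pi/3]+\pi\mathbb Z$ selects $\asymp L$ intervals of length $\asymp1/L$. On each of them, $|B|\asymp1$ and $\phi_z=-2L^2B+O(L)$. So $\phi$ is monotone and meets $\pi\mathbb Z$ at $\asymp L$ points.

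This gives $\asymp L^2$ symmetric orbits for each value of $w$. By (10) they have $T=-8L^2B^2+O(L)$, and by Proposition 4 they have $d=O(\epsilon^{1/3})$. ∎

### 5.2. Stable solutions

Define $z_n$ by $\Phi(z_n)=n\pi/2$, and put
$$F(n)=\Psi(r(z_n))/\pi,\qquad \mu_n=L\big(F(n)-[F(n)]\big),$$
where $[\cdot]$ is the nearest integer. *Cell $n$* consists of the points given, for bounded $(t,\tilde t)$, by
$$\Phi(z)=\frac{n\pi}2+\frac{\pi(t+\tilde t)}{2L},\qquad w=\frac{(1-n)\pi}2+\frac{\pi(t-\tilde t)}{2L}.$$
Modulo $\pi$, we have $\lambda=\frac\pi2+\frac{\pi t}L$ and $\tilde\lambda=\frac\pi2+\frac{\pi\tilde t}L$. The reflection $E$ exchanges $t$ and $\tilde t$.

At $\lambda=\pi/2$ one has $\vartheta\in\pi\mathbb Z$ and $\vartheta_\lambda=2|p|^2/(|p|^2-1)=1/r'$. Taylor expansion of (7), with $r'=r'(z_n)$, gives
$$\begin{aligned}\rho&=r(z_n)+\frac{\pi}{4L^2}\big(2r'(t+\tilde t)+t^2+o(1)\big),\\ \phi&=\vartheta(z_n,\tfrac\pi2)-\pi F(n)+\frac\pi L\Big(\frac t{r'}-r'(t+\tilde t)-\frac{t^2}2+o(1)\Big).\end{aligned}\tag{12}$$
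The errors are $o(1)$ in $C^3$, uniformly in $n$. Put $\nu=1/r'-2r'$.

**Lemma 5.** *Fix $\delta>0$. If $\epsilon$ is small, $1\le z_n\le\frac12L^{1/3}$ and $\mu_n\in[-\frac32+\delta,-\delta]$, then cell $n$ contains a stable $\mathcal T$-symmetric orbit. For even $n$ it is also $\mathcal R$-symmetric.*

*Proof.* Take $\tilde t=t$, so that $w\in\frac\pi2\mathbb Z$. By (12), the condition $\phi\in\pi\mathbb Z$ reads
$$\nu t-t^2/2+o(1)=\mu_n .$$
Since $0<r'<\frac12$, we have $\nu>1$. The intermediate value theorem gives a solution $t\in[-1,0]$.

By (11), $L\rho_w=t/2+o(1)$ and $\phi_z/L=\nu-t+o(1)$. Hence (10) gives
$$T=2+2t(\nu-t)+o(1)=2+2\mu_n-t^2+o(1).$$
This lies in $(-2,2)$. ∎

### 5.3. Part $2^\circ$ of the main result

*Stable orbits lie in cells.* For an orbit of type $1^\circ$, (9) and (11) give
$$T=-8L^2B\tilde B+O\big(1+L|B|+L|\tilde B|\big).$$
The equation $\rho=\tilde\rho$ implies $B^2=\tilde B^2+O(L^{-2})$, so $|B|=|\tilde B|+O(1/L)$. Thus $|T|\le2$ forces $B,\tilde B=O(1/L)$. Both $\lambda$ and $\tilde\lambda$ are then within $O(1/L)$ of $\pi/2$ modulo $\pi$. Since $\lambda+\tilde\lambda=2\Phi(z)$, the point lies in a cell, up to $\mathcal R$.

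*Each cell holds at most four solutions.* By (12), equations (8) become
$$t^2-\tilde t^2+o(1)=0,\qquad \nu(t+\tilde t)-\tfrac12(t^2+\tilde t^2)+o(1)=2\mu_n .$$
In particular, a solution requires $\mu_n=O(1)$.

The left side of the first equation is exactly odd under $t\leftrightarrow\tilde t$. It therefore factors as $(t-\tilde t)(t+\tilde t+o(1))$, with error small in $C^2$. Solutions lie on the diagonal or on a graph $C^2$-close to $\tilde t=-t$. Along either curve, the left side of the second equation has second derivative $-2+o(1)$. Each curve thus carries at most two solutions.

*Only $O(L^{2/3})$ cells have $\mu_n=O(1)$.* We use Jarník's argument [6]. Regard $n$ as a real variable. It ranges over at most two intervals of length $O(L)$, on which
$$F''=\frac\pi{2L}\big(r''+O(1/L)\big)\asymp\frac1L.$$
Take three indices $n_1<n_2<n_3$ in one interval with $\mu_{n_i}=O(1)$. Let $g_1,g_2$ be their gaps and $m_i=[F(n_i)]$. The mean value theorem for second differences gives, for some $n'$,
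$$g_1(m_3-m_2)-g_2(m_2-m_1)=\tfrac12F''(n')\,g_1g_2(g_1+g_2)+O\big((g_1+g_2)/L\big).$$

If both gaps are at least a large constant $K$, the right side is positive. It is an integer, hence at least 1, and so $g_1+g_2\ge C^{-1}L^{1/3}$. Now list the indices with $\mu_n=O(1)$ in order, and keep every $K$th. Any three consecutive kept indices span at least $C^{-1}L^{1/3}$. The list therefore has length $O(L^{2/3})$. ∎

### 5.4. Part $3^\circ$ of the main result

On $I_1$ put $\sigma=\epsilon^{-1}-\epsilon_1^{-1}$. It ranges over an interval of length $2c_1+o(1)$. Since $L$ varies by only $O(\epsilon_1)$, we may freeze it at $\ln\epsilon_1^{-1}$ in (6) without affecting (7). Then $\partial_\sigma\Phi=e_-$ and $\partial_\sigma\Psi=-e_+$.

Take any of the $\asymp L$ indices with $z_n\in[\frac54,\frac74]$ at $\sigma=0$. We have $dz_n/d\sigma=-e_-/\Phi'=O(1/L)$, and
$$\pi\frac{dF(n)}{d\sigma}=-e_+-2r'e_-+o(1).$$
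This derivative is negative, bounded, and bounded away from zero. For $c_1$ large, $F(n)$ therefore decreases by more than 2 across $I_1$.

It follows that $\mu_n\in[-1,-\frac12]$ on a closed $\sigma$-interval of length $\asymp1/L$. The corresponding $\epsilon$-interval has length $\asymp\epsilon_1^2/L$. On it, Lemma 5 gives a stable orbit with $d=O(\epsilon^{1/3})$. Different $n$ give different orbits. ∎

### 5.5. Part $4^\circ$ of the main result

Let $D(z)=\Psi(r(z))-\Phi(z)$. For even $n$ we have $F(n)\equiv D(z_n)/\pi \pmod 1$.

Continue $\arg\Gamma(iz)$ analytically as $\frac1{2i}(\ln\Gamma(iz)-\ln\Gamma(-iz))$. In the sector $|\arg z|\le\pi/4$, Stirling's formula makes it $z\ln z-z+\mathrm{const}+O(1/z)$. Also $2r=z-2z_*+O(e^{-2\pi z})$. For $|z|\ge\frac12\ln L$ in this sector, (6) therefore gives
$$D(z)=D_0+\Delta z+2z_*\ln z+O(1/z),\tag{13}$$
where $D_0$ is independent of $z$. By Cauchy's estimate, $D'=\Delta+o(1)$ for real $z\ge\ln L$.

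*Proof of (a).* For a large fixed $K$, (13) shows that $D$ changes by more than $3\pi$ across $[\ln L,K\ln L]$. This holds even if $\Delta=0$.

Choose $\delta>0$ with $|\Delta|<\frac32-2\delta$. As $n$ runs through even values, $z_n$ advances in steps $(\pi+o(1))/L$. So $LD(z_n)/\pi$ moves in steps $\Delta+o(1)$. It crosses an entire interval $Lm+[-\frac32+\delta,-\delta]$ with $m\in\mathbb Z$, and its steps are shorter than that interval. Some $n$ thus satisfies Lemma 5, with $z_n=O(\ln L)$. Proposition 4 gives the distance. ∎

For (b) and (c) we may now assume $\Delta\ne0$. Let $\ln L\le Z\le L^{1/4}$, and consider those $j$ for which $\hat\jmath=(\pi j-D_0)/\Delta$ lies in $[Z,2Z]$. Define $z(j)$ and $X(j)$ by
$$D(z(j))=\pi j,\qquad X(j)=\Phi(z(j))/\pi .$$
Within complex distance $Z/4$ of this range of $\hat\jmath$, inverting (13) gives
$$z(j)=\hat\jmath-\frac{2z_*}{\Delta}\ln\hat\jmath+o(1),\qquad \pi X=\mathrm{const}+L\hat\jmath-\frac{2z_*L}{\Delta}\ln\hat\jmath+o(L).$$
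Cauchy's estimates yield
$$X'=(1+o(1))L/\Delta,\qquad |X^{(k)}|\asymp L/Z^k\quad(k\ge2).\tag{14}$$

Suppose that $j$ and $m$ are integers with $m-X(j)=O(1)$. Then $z_{2m}-z(j)=\pi(m-X(j)+o(1))/L$, and so
$$\mu_{2m}=\Delta\,(m-X(j))+o(1).$$
Hence there is a fixed arc $U\subset\mathbb R/\mathbb Z$ such that $X(j)\in U$ yields, by Lemma 5, a stable orbit with $z=O(Z)$.

Fix a real trigonometric polynomial $g$ with mean 1 and $g\le0$ outside $U$. It suffices to prove that
$$\sum_jg(X(j))>0,\tag{15}$$
where the sum runs over the $\asymp Z$ integers in our range.

*Proof of (b).* Take $Z=\ln L$ and use $\sigma$ as in Section 5.4. Then $X(j)$ becomes
$$X_j(\sigma)=X(j+e_0\sigma)+e_-\sigma/\pi,\qquad e_0=(e_++e_-)/\pi,$$
with $X$ evaluated at $\epsilon_1$.

Let $j\ne l$, let $m,m'$ be nonzero frequencies of $g$, and put $\psi=mX_j+m'X_l$. By (14), $|\psi'|\ge C^{-1}L/Z^2$: use $X'$ if $m+m'\ne0$, and $X''$ otherwise. Also $\psi''=O(L)$. One integration by parts gives $\int e^{2\pi i\psi}d\sigma=O(Z^4/L)$.

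The mean square of $\sum_j(g(X_j)-1)$ is therefore $O(Z)$. By Chebyshev's inequality, (15) fails only on a set of relative measure $O(1/Z)$. ∎

*Proof of (c).* We use van der Corput's test [13, Theorem 5.13]. It states that if $\psi$ is real and $|\psi^{(k)}|\asymp\Lambda$ on an interval of length $\asymp Z$, with $k\ge2$ and $K=2^{k-1}$, then
$$\sum_je^{2\pi i\psi(j)}=O\big(Z\Lambda^{1/(2K-2)}+Z^{1-2/K}\Lambda^{-1/(2K-2)}\big).$$
Take $k\ge5$ and $Z=L^{1/(k-1)}$. By (14), the test applies to $\psi=mX$ with $\Lambda=1/Z$, and gives $o(Z)$ for each nonzero frequency $m$ of $g$. This proves (15). The orbit has $d=O(\epsilon^{1/3}L^{1/(2k-2)})$, and $k$ is arbitrary.

It remains to bound the Euclidean distance. By symmetry, consider $u\in[u_-,u_+]$. Throughout, $y=O(\epsilon^{1/2}L)$. If $|u|\ge\epsilon^{2/5}$, then (5) gives $|x|-\bar x=O(\epsilon^{2/5}L)$. If $|u|\le\epsilon^{2/5}$, then $x=O(\epsilon^{1/5})$, so $(x,0,u')\in S$ for some $u'=O(\epsilon^{2/5})$. In both cases the distance to $S$ is $O(\epsilon^{2/5}L)=o(\epsilon^{1/3})$. ∎

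## 6. Future work

The exceptional set in $4^\circ$(b) would disappear if the numbers $X(j)$ with $Z=O(\ln L)$ always met the arc $U$ modulo one. Their nonlinear part is close to a multiple of $L\ln\hat\jmath$, and only $O(\ln L)$ of them are available. This range is too short for the derivative tests, and we leave the question open.

## References

[1] L. Charles and S. Vũ Ngọc, Spectral asymptotics via the semiclassical Birkhoff normal form, *Duke Math. J.* 143 (2008).

[2] R. Haberman, Slowly varying jump and transition phenomena associated with algebraic bifurcation problems, *SIAM J. Appl. Math.* 37 (1979). (An early source of the Painlevé transition layer used in [9, 14].)

[3] V. Gelfreich and L. Lerman, Long-periodic orbits and invariant tori in a singularly perturbed Hamiltonian system, *Physica D* 176 (2003).

[4] A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, AMS, 2006.

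[5] A. R. Its and A. A. Kapaev, The method of isomonodromy deformations and connection formulas for the second Painlevé transcendent, *Math. USSR-Izv.* 31 (1988).

[6] V. Jarník, Über die Gitterpunkte auf konvexen Kurven, *Math. Z.* 24 (1926).

[7] K. U. Kristiansen, Periodic orbits near a bifurcating slow manifold, arXiv:1402.7189.

[8] K. U. Kristiansen and S. J. Hogan, Le canard de Painlevé, arXiv:1703.07665.

[9] G. J. M. Marée, Slow passage through a pitchfork bifurcation, *SIAM J. Appl. Math.* 56 (1996).

[10] A. I. Neishtadt, V. V. Sidorenko and D. V. Treschev, Stable periodic motions in the problem on passage through a separatrix, *Chaos* 7 (1997).

[11] A. Neishtadt, C. Simó, D. Treschev and A. Vasiliev, Stability islands in domains of separatrix crossings in slow-fast Hamiltonian systems, arXiv:math/0611468.

[12] *NIST Digital Library of Mathematical Functions*, Chapter 32.

[13] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.

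[14] D. L. Vainshtein, L. M. Zelenyi, A. I. Neishtadt and B. V. Savenkov, Jumps in an adiabatic invariant with small initial values, *Plasma Phys. Rep.* 25 (1999).
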